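# Exact bounds on the specific-heat exponent and modified hyperscaling in the random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the modified hyperscaling relation of the zero-temperature random-field Ising model from exact finite-volume inequalities. The main one holds in every dimension $D$ and at every disorder strength: the finite-size correction to the mean ground-state energy of a periodic lattice has a fixed sign, and is at most $2^D$ times the mean stiffness of a cubic shell. Assuming the finite-size scaling laws that define the exponents, we obtain $2-\bar\eta+\eta\le D-(2-\alpha)/\nu\le\theta$, where $\theta$ is the stiffness exponent. Both inequalities become equalities if freezing the boundary spins leaves the magnetic exponents unchanged. No relation between $\alpha$ and $\theta$, $\eta$ or $\bar\eta$ is assumed. In four dimensions, the published values of $\nu$, $\eta$ and $\bar\eta$ then force the specific heat to diverge as a power.

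## 1. Introduction

The random-field Ising model (RFIM) is the standard example of a transition governed by quenched disorder rather than by thermal noise [1]. It orders at weak disorder for $D\ge3$ [2], and its critical behavior is attributed to a zero-temperature fixed point [3–5]. In this picture a correlation volume carries an energy $\xi^\theta$, and ordinary hyperscaling is replaced by

$$2-\alpha=(D-\theta)\nu. \tag{1}$$

Testing (1) has been difficult. Ground-state studies in $D=3$ gave both $\alpha=-0.63(7)$ [6] and $\alpha\approx0$ [7]. In $D=4$, Hartmann's data allowed a logarithmic divergence [8], while Middleton found $\alpha=0.26(5)$ [9]. The most precise four-dimensional result is $\alpha=0.12(1)$, by Fytas, Martín-Mayor, Picco and Sourlas [10]. It agrees with (1) evaluated with the exponents of Ref. [11], and a similar check was later made in $D=5$ [12].

To our knowledge, (1) has so far rested on the fixed-point picture and on such numerical checks. The exact inequalities of Schwartz and Soffer [13] and of Chayes et al. [14] do not involve $\alpha$. Those of the Rushbrooke and Josephson type [15, 16] bound it only from below. Here we prove bounds in both directions.

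We work at $T=0$ with unit coupling, so that ground states maximize

$$W=-\mathcal H=\sum_{\langle xy\rangle}S_xS_y+\sum_x(h_x+H)S_x,\qquad S_x=\pm1. \tag{2}$$

The random fields are $h_x=\sigma g_x$, with independent $g_x$ that are either standard Gaussian or Poissonian, with density $e^{-|g|}/2$. The uniform field $H$ is zero unless stated otherwise, and an overline denotes the disorder average.

Two exponents go by the name $\theta$ in the literature. We keep this symbol for the stiffness exponent [7, 9]. The other is built from the anomalous dimensions $\eta$ and $\bar\eta$ of the connected and disconnected propagators:

$$\theta_{\rm m}=2-\bar\eta+\eta=D-\frac{2\beta+\gamma}{\nu}. \tag{3}$$

Here $\beta=\nu(D-4+\bar\eta)/2$ and $\gamma=\nu(2-\eta)$ are abbreviations. The check in Ref. [10] uses $\theta_{\rm m}$. We shall establish (1) for both exponents, under scaling hypotheses stated below.

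Section 2 defines the observables and lists these hypotheses. Section 3 proves the main inequality, which needs none of them. In Section 4 we bound $\alpha$ (Section 4.1), derive (1) (Section 4.2) and evaluate the bounds in $D=4$ (Section 4.3). Section 5 gives our conclusions.

## 2. Finite-size scaling

Take a periodic lattice of even side $L\ge4$ with $N=L^D$ sites, and let $w_L=\overline{\max W}/N$. Its standard thermodynamic limit is $w_\infty$. With $M=\sum_xS_x$, the bond energy, specific heat and susceptibilities are

$$E_J(L)=w_L-\sigma\partial_\sigma w_L,\qquad C_L=\partial_\sigma^2w_L,\qquad \chi^{\rm con}_L=\partial_H^2w_L,\qquad \chi^{\rm dis}_L=\overline{M^2}/N. \tag{4}$$

Thus $E_J$ is the mean of $N^{-1}\sum_{\langle xy\rangle}S_xS_y$, and $\partial_\sigma E_J=-\sigma C_L$.

The function $w_L$ is convex in $(\sigma,H)$, being an average of maxima of affine functions. It is also twice continuously differentiable for $\sigma>0$. Indeed, the ground state is almost surely unique, so first derivatives are ground-state averages, and a further derivative can be placed on the density of the fields.

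To define the stiffness, let $B$ be a cube of side $L/2$. Add $\lfloor L/4\rfloor$ layers on every side to obtain a cube $\Lambda$ of side at most $L$, and call $A=\Lambda\setminus B$ the *shell*. Freeze the spins to values $u$ in $B$ and $v$ outside $\Lambda$. Let $F(u,v)$ be the maximum, over the spins in $A$, of the terms of (2) that involve $A$. The stiffness is

$$\Sigma_L=F(+,+)+F(-,-)-F(+,-)-F(-,+). \tag{5}$$

This is the quantity of Middleton and Fisher [7], up to a factor of two, in the annular geometry of Aizenman and Peled [17].

We need two more observables of the shell. One is its specific heat, $C_L^+=N^{-1}\partial_\sigma^2\overline{F(+,+)}$. The other is the mean number $n_L$ of sites where the $(+,+)$ and $(-,-)$ ground states differ. At $H=0$, spin-flip symmetry makes $n_L$ the mean total magnetization of the shell with plus boundaries. The averages $\overline{F(u,v)}$ are convex and twice continuously differentiable, for the same reasons as $w_L$.

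Fix a closed interval $I\subset(0,\infty)$ with the critical point $\sigma_{\rm c}$ in its interior. Let $\hat C_L$ and $\hat C_L^+$ be the peak heights, that is, the maxima of $C_L$ and $C_L^+$ over $I$. The *window* is the set $|\sigma-\sigma_{\rm c}|\le KL^{-1/\nu}$, with $K$ fixed. We write $X\lesssim Y$ for $X\le L^{o(1)}Y$, so that logarithmic corrections are allowed. The *variation* of a function is its maximum minus its minimum.

Each result about exponents uses some of the following hypotheses.

- **(S1)** $\hat C_L\lesssim L^{\alpha/\nu}$, and $|E_J(L)-E_J(2L)|\gtrsim L^{(\alpha-1)/\nu}$ at some point of the window.
- **(S2)** In the window, $\chi_L^{\rm con}\lesssim L^{2-\eta}$ and $\overline{M^4}\lesssim(NL^{4-\bar\eta})^2$, and the variation of $\chi_L^{\rm dis}$ is $\gtrsim L^{4-\bar\eta}$.
- **(S3)** In the window, $\overline{\Sigma_L}\lesssim L^\theta$, and its variation is $\gtrsim L^\theta$.
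- **(S4)** $\hat C_L^+\lesssim L^{\alpha/\nu}$.
- **(S5)** For $\sigma=\sigma_{\rm c}$ and $|H|\le KL^{-(\beta+\gamma)/\nu}$, we have $n_L\lesssim L^{D-\beta/\nu}$, and the variation of $\overline{\Sigma_L}$ over this range of $H$ is $\gtrsim L^\theta$.
- **(S6)** For $\sigma=\sigma_{\rm c}$ and $H=0$, we have $n_L\lesssim L^{D-\beta/\nu}$ and $\operatorname{Var}\Sigma_L\gtrsim L^{2\theta}$.

For $0\le\alpha<1$, (S1) follows from the scaling forms through which $\alpha$ is measured in Refs. [9, 10]. Likewise, (S2) follows from the scaling forms of the susceptibilities, with a nonconstant scaling function and a bounded Binder ratio [11]. Hypothesis (S3) is the scaling of the stiffness tested on slabs in Ref. [9].

Hypotheses (S4) and (S5) say that freezing the boundary does not change the thermal or the magnetic exponents. The field scale in (S5) is the one at which the linear response $\chi^{\rm con}H$ reaches the critical magnetization $L^{-\beta/\nu}$.

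The variance condition in (S6) says that the critical stiffness is not self-averaging. It holds if $\overline{\Sigma_L}\gtrsim L^\theta$ and the probability of $\Sigma_L=0$ stays bounded away from zero. Both properties were observed on slabs [9]. We expect these hypotheses to hold together only below the upper critical dimension.

## 3. Ground-state inequalities

Bouchaud, Krzakala and Martin [18] proposed, for spin glasses, that the finite-size correction to the total ground-state energy scales like the stiffness. Ahrens and Hartmann [19] found numerical support for this law in the RFIM below six dimensions, but not above. We now show that the stiffness is always an upper bound.

**Theorem.** *For every $D$, every $\sigma>0$ and $H$, every even $L\ge4$, and $k=2,3,\dots,\infty$,*

$$0\;\le\;w_L-w_{kL}\;\le\;2^D\,\frac{\overline{\Sigma_L}}{L^D}. \tag{6}$$

The proof uses supermodularity [20]. Write $\vee$ and $\wedge$ for the componentwise maximum and minimum. A function $f$ is supermodular if

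$$f(a\vee b)+f(a\wedge b)\ge f(a)+f(b).$$

A product of two real variables has this property. Hence $W$ has it, jointly in the spins and the fields.

Maximizing over some of the spins preserves the property. To see this, take optimal spins for $a$ and for $b$, and use their maximum and minimum as trial states for $a\vee b$ and $a\wedge b$. The same trial states show that the maximum of two ground states is a ground state, and that a unique ground state increases with the boundary spins.

*Decoupling by the shell.* Define $R$ by

$$F(u,v)=F(u,-)+F(-,v)-F(-,-)+R(u,v). \tag{7}$$

For $u\le u'$, supermodularity applied to the pair $(u',-)$ and $(u,v)$ gives $R(u',v)\ge R(u,v)$. In the same way, $R$ is nondecreasing in $v$. Since $R(-,-)=0$ and $R(+,+)=\Sigma_L$,

$$0\le R(u,v)\le\Sigma_L\qquad\text{for all }u,v. \tag{8}$$

In particular, $\Sigma_L\ge0$.

*Periodic fields.* Let $k$ be finite. Give the lattice of side $kL$ the fields of the lattice of side $L$, repeated periodically. The maximum of all its ground states is a ground state, and it is invariant under translations by $L$ along the axes. It is therefore the periodic repetition of a configuration of the small lattice. Hence $\max W$ per site is the same on the two lattices, a fact noted for general graph covers by Ruozzi [21].

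The mean of $\max W$ per site on the large lattice is thus $w_L$ for periodic fields, and $w_{kL}$ for independent fields. We pass from one ensemble to the other in steps.

*Resampling.* Partition the small lattice into blocks, and the large lattice into copies of these blocks. Visit the copies one at a time, replacing the fields on each by fresh independent variables.

Consider the step at a copy $B$. Call $p$ the original fields of this block. They are still carried by $B$ and by the other unvisited copies of the same block. Call $q$ the fresh fields. Hold all other random variables fixed, and let $\Phi(a,b)$ be $\max W$ when $B$ carries $a$ and those other copies carry $b$.

The vectors $p$ and $q$ are independent, identically distributed, and independent of the rest. The mean of $\max W$ therefore decreases in this step by

$$\delta=\overline{\Phi(p,p)-\Phi(q,p)}=\tfrac12\,\overline{\Phi(p,p)+\Phi(q,q)-\Phi(p,q)-\Phi(q,p)}. \tag{9}$$

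Whatever the partition, these decreases add up to $(kL)^D(w_L-w_{kL})$.

*Lower bound.* Take single sites as blocks. Then $p$ and $q$ are real numbers, and supermodularity gives $\delta\ge0$. This is the mechanism of Lorentz's rearrangement inequality [22].

*Upper bound.* Take cubes of side $L/2$ as blocks, so that there are $(2k)^D$ steps. Surround $B$ by its shell $A$. Since $\Lambda$ has side at most $L$, no two of its sites are copies of each other. This has two consequences:

- The other copies of $B$ lie outside $\Lambda$.
- The fields on $A$ are mutually independent and are among the variables held fixed. The stiffness of this shell thus has mean $\overline{\Sigma_L}$.

No bond joins $B$ to the exterior of $\Lambda$, so

$$\Phi(a,b)=\max_{u,v}\,\big[W_{\rm in}(u;a)+F(u,v)+W_{\rm out}(v;b)\big],$$

where $W_{\rm in}$ and $W_{\rm out}$ collect the terms of (2) inside $B$ and outside $\Lambda$. Insert (7). Without $R$, the maximizations over $u$ and $v$ would separate. By (8), therefore,

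$$\Phi(a,b)=\Phi_1(a)+\Phi_2(b)+\rho(a,b),\qquad 0\le\rho\le\Sigma_L.$$

In the first expression in (9), $\Phi_2$ cancels and $\Phi_1(p)-\Phi_1(q)$ has mean zero. Hence $\delta\le\overline{\Sigma_L}$. Summing over the steps gives (6), and the case $k=\infty$ follows by taking the limit. ∎

We will also use an elementary bound of Landau–Glaeser type [23]. If $f\ge0$ and $f''\le Q$ on $[\sigma-t,\sigma+t]$, then

$$|f'(\sigma)|\le\frac{f(\sigma)}{t}+\frac{Qt}{2}. \tag{10}$$

It follows from $0\le f(\sigma\pm t)\le f(\sigma)\pm tf'(\sigma)+Qt^2/2$. Whenever we use it, $[\sigma-t,\sigma+t]\subset I$.

## 4. Results

### 4.1. Specific-heat exponent

*Upper bound.* Let $f=w_L-w_{2L}$. It is nonnegative by (6), and $f''=C_L-C_{2L}\le\hat C_L$ by convexity. Also, $E_J(L)-E_J(2L)=f-\sigma f'$. Equation (10) gives the exact inequality

$$|E_J(L)-E_J(2L)|\le\Big(1+\frac{\sigma}{t}\Big)(w_L-w_{2L})+\frac{\sigma t}{2}\,\hat C_L. \tag{11}$$

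Its left-hand side is the difference that enters the three-lattice quotients of Ref. [10].

Assume (S1), evaluate (11) at the point that it provides, and take $t=L^{-1/\nu-\epsilon}$ with $\epsilon>0$. The last term is $\lesssim L^{(\alpha-1)/\nu-\epsilon}$, which is negligible against the left-hand side. As $\epsilon$ is arbitrary, (6) yields

$$L^{D-(2-\alpha)/\nu}\;\lesssim\;N(w_L-w_{2L})\;\le\;2^D\,\overline{\Sigma_L}. \tag{12}$$

With the first part of (S3), we conclude that

$$\boxed{\;\alpha\le2-(D-\theta)\nu\;} \tag{13}$$

The same bound holds if $\alpha>0$ is defined in the thermodynamic limit. Use the lower bound in (6) at $\sigma\pm t$ and the upper bound at $\sigma$:

$$w_\infty(\sigma+t)+w_\infty(\sigma-t)-2w_\infty(\sigma)\le t^2\hat C_L+2^{D+1}\,\frac{\overline{\Sigma_L}(\sigma)}{N}. \tag{14}$$

Suppose that the left-hand side is $t^{2-\alpha+o(1)}$ at $\sigma_{\rm c}$, and that $\hat C_L\lesssim L^{\alpha/\nu}$. For $t=L^{-1/\nu-\epsilon}$, the term $t^2\hat C_L$ is smaller than the left-hand side by a factor $\lesssim L^{-\alpha\epsilon}$. Hence $(2-\alpha)(1/\nu+\epsilon)\ge D-\theta$, and (13) follows again. This route does not need the bond energy.

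*Lower bound.* Rushbrooke's argument [15] concerns the spontaneous magnetization. On a finite periodic lattice $\overline M=0$, so we apply convexity sample by sample.

Fix the $g_x$ and write $G(\sigma,H)=\max W$. Let $S$ and $S'$ be the zero-field ground states at $\sigma$ and $\sigma'$, with magnetizations $M$ and $M'$. Define

$$\Gamma=G(\sigma,0)-G(\sigma',0)-(\sigma-\sigma')\sum_xg_xS'_x.$$

For $\lambda>0$, using $S'$ as a trial state at $(\sigma,\pm\lambda)$ gives

$$\pm\lambda(M'-M)\le\Gamma+\big[G(\sigma,\pm\lambda)-G(\sigma,0)\mp\lambda M\big].$$

Both square brackets are nonnegative, because $S$ is also a trial state. Each is therefore bounded by their sum.

By Taylor's formula,

$$\overline\Gamma/N=w_L(\sigma)-w_L(\sigma')-(\sigma-\sigma')\,w_L'(\sigma')\le\tfrac12\hat C_L(\sigma-\sigma')^2.$$

Thus

$$\frac{\lambda}{N}\,\overline{|M'-M|}\le\tfrac12\hat C_L(\sigma-\sigma')^2+w_L(\sigma,\lambda)+w_L(\sigma,-\lambda)-2w_L(\sigma,0).$$

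Cut an interval $[\sigma_1,\sigma_2]\subset I$ into steps of length $\tau$, and set $\lambda=\kappa\tau$. As $\tau\to0$ at fixed $L$, the last three terms equal $\lambda^2[\chi_L^{\rm con}(\sigma)+o(1)]$, uniformly in $\sigma$. Let $\hat\chi_L$ be the maximum of $\chi_L^{\rm con}$ on the interval, and let $M_i$ be the magnetization at $\sigma_i$. The triangle inequality gives

$$\overline{|M_2-M_1|}/N\le(\sigma_2-\sigma_1)\Big(\frac{\hat C_L}{2\kappa}+\kappa\hat\chi_L\Big).$$

Optimizing over $\kappa$, we obtain a second exact inequality,

$$\frac{\overline{|M_2-M_1|}}{N}\le(\sigma_2-\sigma_1)\sqrt{2\,\hat C_L\,\hat\chi_L}. \tag{15}$$

Now assume (S2), and put $\mu=(NL^{4-\bar\eta})^{1/2}=NL^{-\beta/\nu}$. Choose $\sigma_1$ and $\sigma_2$ in the window so that they realize the variation of $\chi_L^{\rm dis}$. By Hölder's inequality,

$$\mu^2\lesssim\overline{|M_2^2-M_1^2|}\le\Big(\overline{|M_2-M_1|}\Big)^{2/3}\Big(\overline{(|M_1|+|M_2|)^4}\Big)^{1/3}\lesssim\Big(\overline{|M_2-M_1|}\Big)^{2/3}\mu^{4/3}.$$

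So $\overline{|M_2-M_1|}\gtrsim\mu$, and (15) gives

$$\hat C_L\gtrsim L^{(2-2\beta-\gamma)/\nu}=L^{2/\nu-D+\theta_{\rm m}}. \tag{16}$$

No assumption on the specific heat has entered (16). Combined with (S1), it reads

$$\boxed{\;\alpha\ge2-(D-\theta_{\rm m})\nu\;} \tag{17}$$

### 4.2. Modified hyperscaling

Equations (13) and (17) show that (S1)–(S3) imply

$$2-\bar\eta+\eta\;\le\;D-\frac{2-\alpha}{\nu}\;\le\;\theta. \tag{18}$$

Modified hyperscaling can therefore fail only if the two usual definitions of the violation exponent disagree. We close the gap in two independent ways.

*Dependence of the stiffness on $\sigma$.* The mixed-boundary terms in (5) are convex and enter with a minus sign. The other two terms have equal means, by symmetry. Hence $\partial_\sigma^2\overline{\Sigma_L}\le2N\hat C_L^+$. Since $\overline{\Sigma_L}\ge0$, equation (10) gives the exact inequality

$$|\partial_\sigma\overline{\Sigma_L}|\le\frac{\overline{\Sigma_L}}{t}+tN\hat C_L^+. \tag{19}$$

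By (S3) and the mean value theorem, the left-hand side is $\gtrsim L^{\theta+1/\nu}$ somewhere in the window. Take $t=L^{-1/\nu+\epsilon}$ with $0<\epsilon<1/\nu$. The first term on the right is then negligible, and so $\hat C_L^+\gtrsim L^{\theta+2/\nu-D}$.

With (S4), this is the Josephson-type inequality opposite to (13). Thus **(S1), (S3) and (S4) imply**

$$\boxed{\;2-\alpha=(D-\theta)\nu\;} \tag{20}$$

*Dependence of the stiffness on $H$.* As in Ref. [17], we control $\Sigma_L$ through the sites where the boundary conditions matter. The stiffness is a Lipschitz function of the fields. Almost everywhere, for $x\in A$,

$$\frac{\partial\Sigma_L}{\partial h_x}=S_x^{++}+S_x^{--}-S_x^{+-}-S_x^{-+},$$

where the superscripts give the boundary conditions. The two mixed ground states lie between $S^{--}$ and $S^{++}$. The derivative therefore vanishes where $S_x^{++}=S_x^{--}$, and has modulus at most 2 elsewhere. Summing over $x$ gives

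$$|\partial_H\overline{\Sigma_L}|\le2n_L,\qquad \sum_{x\in A}\overline{\Big(\frac{\partial\Sigma_L}{\partial h_x}\Big)^2}\le4n_L. \tag{21}$$

Integrate the first bound over the range of fields in (S5). The result is $L^\theta\lesssim L^{D-\beta/\nu-(\beta+\gamma)/\nu}$, that is, $\theta\le\theta_{\rm m}$. Together with (18), this shows that **(S1)–(S3) and (S5) imply**

$$\boxed{\;\theta=2-\bar\eta+\eta,\qquad \alpha=2-\nu\,(D-2+\bar\eta-\eta)\;} \tag{22}$$

The second equality is the relation checked numerically in Ref. [10].

In either case, (6) and (12) also give $N(w_L-w_\infty)=L^{\theta+o(1)}$ at the point provided by (S1). This is the law tested in Ref. [19].

### 4.3. Bounds in four dimensions

An upper bound in terms of $\nu$ and $\beta$ alone is available without (S4) or (S5). For a Lipschitz function $\phi$ of the fields, the Poincaré inequality states that

$$\operatorname{Var}\phi\le c\,\sigma^2\sum_x\overline{(\partial\phi/\partial h_x)^2},$$

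with $c=1$ for Gaussian and $c=4$ for Poissonian fields [24]. By (21), $\operatorname{Var}\Sigma_L\le16\sigma^2n_L$.

Hypothesis (S6) then gives $\theta\le(D-\beta/\nu)/2$, which sharpens the conventional bound $\theta\le D/2$ [5]. Inserting this in (13), we find in any dimension

$$\alpha\le2-\frac{D\nu+\beta}{2}. \tag{23}$$

For $D=4$, Ref. [11] gives $\nu=0.8718(58)$, $\eta=0.1930(13)$ and $2\eta-\bar\eta=0.0322(23)$. Hence $\theta_{\rm m}=1.839(3)$ and $\beta/\nu=0.177(2)$. Table 1 lists the resulting bounds.

**Table 1.** Bounds on $\alpha$ in $D=4$. Errors are propagated from the published inputs, neglecting their correlations. The last row uses $\theta=1.82(7)$, measured on slabs [9], and so presumes that $\theta$ does not depend on the sample shape.

| Bound | Hypotheses | Value |
|---|---|---|
| $\alpha\ge2-(D-\theta_{\rm m})\nu$ | S1, S2 | $0.116(13)$ |
| $\alpha\le2-(D\nu+\beta)/2$ | S1, S3, S6 | $0.179(12)$ |
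| $\alpha\le2-(D-\theta)\nu$ | S1, S3 | $0.10(6)$ |

The first two rows bracket $\alpha$ without using any measurement of the energy. The direct estimate $\alpha=0.12(1)$ [10] lies at the lower end, as (22) requires. The central value of Middleton's estimate, $0.26(5)$ [9], lies above the upper end.

The exponent in (16) is $0.133(16)$, about eight standard errors above zero. Given (S2), the magnetic data thus exclude both a bounded specific heat and the logarithmic divergence allowed by Ref. [8].

## 5. Conclusions

We have proved that the stiffness of a single shell bounds the finite-size correction to the ground-state energy of the RFIM. This result, equation (6), and the finite-volume inequalities (11), (14), (15), (19) and (21) hold without any scaling assumption, in every dimension and for both field distributions.

Combined with the finite-size scaling laws of Section 2, they bound $\alpha$ from both sides and yield modified hyperscaling, including the identity $\theta=2-\bar\eta+\eta$. The agreement found numerically in Ref. [10] is therefore a consequence of those laws. The laws themselves remain unproved, and we have not reduced the numerical error on $\alpha$.
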